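\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\varep}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Boundary Value Problems for Non-Symmetric Elliptic Operators
with Transversally Periodic Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
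\maketitle

\begin{abstract}
We consider $\cL=-\dv(A\nabla)$ above a Lipschitz graph in $\R^{d+1}$, where $A(x,t)$ is measurable in $x$, and is periodic and square Dini continuous in $t$. Kenig and Shen solved the $L^p$ boundary value problems for such operators when $A$ is real and symmetric. We show that for every real $A$ the regularity problem is solvable for $1<p<p_0$, and the Dirichlet problem in the dual range. For complex systems with small skew-Hermitian part we solve the Dirichlet, regularity and Neumann problems in $L^2$. Both results follow from a transference theorem, which attaches to $\cL$ an explicit uniformly elliptic operator with $t$-independent coefficients in one more dimension. Periodicity may be relaxed to a square Dini condition of almost periodicity.
\end{abstract}

\section{Introduction}

Consider the operator $\cL=-\dv(A\nabla)$ in $\R^{d+1}=\{X=(x,t)\}$, $d\ge2$, acting on functions with values in $\mathbb C^m$. The matrix $A(X)$ is complex and measurable, and for some $\mu\in(0,1]$,
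\begin{equation}\label{ell}
\operatorname{Re}A\xi\cdot\bar\xi\ge\mu|\xi|^2,\qquad |A\xi|\le\mu^{-1}|\xi|\qquad\text{for all }\xi\in\mathbb C^{(d+1)m}.
\end{equation}
If $m=1$ and $A$ is real, we call $\cL$ a \emph{real equation}. Symmetry is not assumed. Put $A^s(x,t)=A(x,t+s)$ and
$$
\eta(r)=\sup_{|s|\le r}\ \sup_X|A^s(X)-A(X)|,\qquad
\rho(R)=\sup_{s\in\R}\ \inf_{|\sigma|\le R}\|A^s-A^\sigma\|_\infty .
$$
Our hypotheses on the $t$ variable are
\begin{equation}\label{dini}
\int_0^1\eta(r)^2\,\frac{dr}{r}<\infty
\end{equation}
and
\begin{equation}\label{ap}
\int_1^\infty\rho(R)^2\,\frac{dR}{R}<\infty .
\end{equation}
The main case is $A(x,t+1)=A(x,t)$, where $\rho(R)=0$ for $R\ge1$.

Let $u$ be the finite energy solution of $\cL u=0$ in $\Omega=\R^{d+1}_+$ with Dirichlet data $b\in C_0^\infty(\R^d)$. Let $N$ denote the nontangential maximal function formed with $L^2$ averages over Whitney boxes. The Dirichlet problem $(D)_p$ and the regularity problem $(R)_p$ are called \emph{solvable} if, respectively,
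$$
\|N(u)\|_p\le C\|b\|_p,\qquad \|N(\nabla u)\|_p\le C\|\nabla_xb\|_p
$$
for all such $b$. The Neumann problem $(N)_p$ is solvable if $\|N(\nabla u)\|_p\le C\|b\|_p$ for the solution with Neumann data $b$. These notions are carried to
$$
D=\{(x,t):t>\psi(x)\},\qquad \nabla\psi\in L^\infty,
$$
by flattening the boundary. Existence for general data follows from the estimates by density.

Kenig and Shen \cite{KS} proved that if $A$ is real, symmetric, periodic in $t$ and satisfies \eqref{dini}, then $(R)_p$ and $(N)_p$ are solvable in $D$ for $1<p<2+\delta$, and $(D)_p$ for $2-\delta<p<\infty$. The Dirichlet part is due to Dahlberg. This extended the theory for symmetric $t$-independent coefficients \cite{JK,KP93}. Some regularity in $t$ is needed \cite{CFK}.

The $t$-independent theory has since gone well beyond real symmetric matrices. Hofmann, Kenig, Mayboroda and Pipher \cite{HKMP1,HKMP2} solved the Dirichlet and regularity problems, for some exponent, for all real equations. Auscher, Axelsson and McIntosh \cite{AAM} solved the three $L^2$ problems for Hermitian systems and their small perturbations. On the periodic side there are results for symmetric systems \cite{KS2,Sh}, large-scale maximal function estimates \cite{SZ}, and Nystr\"om's $A_\infty$ theorem for non-symmetric parabolic and elliptic equations \cite{Ny}. All of these periodic results assume periodicity in \emph{every} space variable, so that the homogenized operator has constant coefficients. See also \cite{DGMQ} for coefficients that are periodic in each Whitney box.

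We prove that the theorems of \cite{HKMP1,HKMP2,AAM} remain true under the hypotheses of \cite{KS} on the $t$ variable alone.

\begin{thm}\label{thm-real}
Let $\cL$ be a real equation satisfying \eqref{ell}--\eqref{ap}. There is $p_0>1$, depending only on $d$, $\mu$ and $\|\nabla\psi\|_\infty$, such that $(R)_p$ is solvable in $D$ for $1<p<p_0$, and $(D)_q$ is solvable in $D$ for $p_0'<q<\infty$.
\end{thm}

\begin{thm}\label{thm-sys}
There is $\delta>0$, depending only on $d$, $m$, $\mu$ and $\|\nabla\psi\|_\infty$, with the following property. If $A$ satisfies \eqref{ell}--\eqref{ap} and $\|A-A^*\|_\infty\le\delta$, then $(D)_2$, $(R)_2$ and $(N)_2$ are solvable in $D$.
\end{thm}

The constants in the estimates depend only on the parameters listed, the exponent, $\eta$ and $\rho$. By dilation they are uniform for the family $A(X/\varep)$, $\varep>0$. Theorem \ref{thm-real} has no Neumann counterpart: Mourgoglou \cite{Mo} has found real $t$-independent equations, for $d\ge2$, for which $(N)_p$ fails for every $p$. In particular the smallness in Theorem \ref{thm-sys} cannot be dropped. The examples in \cite{KKPT,KR} show that no single $p_0$ serves for all $\mu$.

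The argument of \cite{KS} rests on a Rellich identity for the difference $u(x,t+1)-u(x,t)$, and this identity requires symmetry. Nor can one simply homogenize in $t$, because $A$ may vary in $x$ on the scale of the period. Instead we add a variable. On $\R^{d+2}_+=\{(x,y,t):t>0\}$ let $\bL=-\dv(\bA\nabla)$, where
\begin{equation}\label{lift}
\bA(x,y)\xi\cdot\bar\zeta
=A(x,y)(\xi_x,\xi_y+\xi_t)\cdot\overline{(\zeta_x,\zeta_y+\zeta_t)}
-\mu\big(\xi_y\cdot\bar\zeta_t+\xi_t\cdot\bar\zeta_y\big).
\end{equation}
The first term is the degenerate form familiar from two-scale expansions \cite{BLP} and from the study of boundary layers \cite{GM}. The second term is the new ingredient. It restores ellipticity, since
$$
\operatorname{Re}\bA\xi\cdot\bar\xi\ge\mu\big(|\xi_x|^2+|\xi_y+\xi_t|^2-2\operatorname{Re}\xi_y\cdot\bar\xi_t\big)=\mu|\xi|^2,
$$
and we will see that it is negligible at large scales. The matrix $\bA$ is independent of $t$, and it is real, or Hermitian, whenever $A$ is. Small scales are governed by $\cL_0=-\dv(A(x,0)\nabla)$.

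\begin{thm}\label{thm-transfer}
Assume \eqref{ell}--\eqref{ap}.

(a) Suppose that $p=2$, or that $\cL$ is a real equation and $1<p<\infty$. If $(R)_p$ is solvable for $\cL_0$ and for $\bL$, then $(R)_p$ is solvable for $\cL$ and $(D)_{p'}$ is solvable for $\cL^*$ in $\Omega$.

(b) If $(R)_2$ and $(N)_2$ are solvable for $\cL_0$, and $(N)_2$ is solvable for $\bL$, then $(N)_2$ is solvable for $\cL$ in $\Omega$.
\end{thm}

No exponent is lost in the transference. Its large-scale part, Theorem \ref{thm-large}, needs no smoothness of $A$ at all. We do not obtain Theorem \ref{thm-transfer} for $p\ne2$ in the case of systems or of the Neumann problem, and we do not discuss the necessity of \eqref{ap}.

In Section 3 we lift solutions of $\cL$ to approximate solutions of $\bL$. As in \cite{KS}, we use that differences along periods are again solutions. The modulus $\rho$ is the one used in almost periodic homogenization \cite{AS}. In Section 4 the error is absorbed by a perturbation argument in tent spaces, in the spirit of \cite{KP95,AA}. Section 5 supplies the estimates needed for $\bL$ and $\cL_0$, Section 6 treats the Dirichlet problem, and Section 7 contains the proofs of the three theorems.

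\section{Notation and preliminaries}

Throughout, $1<p<\infty$ and $q=p'$. The definitions in this section also apply in $\R^{d+2}_+$.

\medskip
\noindent{\bf Whitney averages.}
For a cube $Q\subset\R^d$ of side $\ell(Q)$ put $T(Q)=Q\times(0,\ell(Q))$ and $W(Q)=Q\times(\ell(Q)/2,\ell(Q))$. For a family $a=(a_Q)$ of nonnegative numbers indexed by dyadic cubes, and a function $G$ on $\Omega$, set
$$
\|a\|_{p,r}=\Big\|\Big(\sum_Qa_Q^r\chi_Q\Big)^{1/r}\Big\|_{L^p},\qquad
[G]_Q=\Big(\frac1{|W(Q)|}\int_{W(Q)}|G|^2\Big)^{1/2},
$$
with the usual change for $r=\infty$. We write $\|G\|_{p,r}=\|[G]\|_{p,r}$. Then $\|G\|_{p,\infty}\approx\|N(G)\|_p$, and $\|G\|_{2,2}^2\approx\int|G|^2\,dX/t$. Let $\ell$ be the function equal to $\ell(Q)$ on $W(Q)$. Then
\begin{equation}\label{holder}
\int_\Omega|F||G|\le\|F\|_{p,r}\|\ell G\|_{q,r'}.
\end{equation}
For $r=2$ and $r=\infty$, the norm $\|F\|_{p,r}$ is comparable to the supremum of $|\int F\cdot\bar G|$ over $\|\ell G\|_{q,r'}\le1$; see \cite{CMS,HR}.

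We write $a^*_Q=\sum a_{Q'}$, the sum being over all $Q'$ with $2^{-n_0}\le\ell(Q')/\ell(Q)\le2^{n_0}$ and $\operatorname{dist}(Q,Q')\le2^{n_0}\ell(Q)$. The integer $n_0$ depends only on $d$, and may increase from one occurrence to the next. By the Fefferman--Stein inequality, applied to a small power of $a$, the map $a\mapsto a^*$ is bounded in all the norms above.

The \emph{large-scale} norms $\|\cdot\|^\sharp_{p,r}$ are defined in the same way, using only cubes with $\ell(Q)\ge1$, and with $W(Q)$ replaced by $T(Q)$ when $\ell(Q)=1$. They have the same properties. For $n\ge0$ let $\Sigma_n=\R^d\times(0,2^n)$ and
$$
\|G\|_{\Sigma_n,p}=\Big(\sum_{\ell(Q)=2^n}\|G\|^p_{L^2(T(Q))}\Big)^{1/p}.
$$
If $G$ is supported in $\Sigma_n$, then $\|G\|^\sharp_{p,r}$ and $\|\ell G\|^\sharp_{p,r}$ are comparable to $\|G\|_{\Sigma_n,p}$, with constants depending on $n$.

\medskip
\noindent{\bf Energy solutions.}
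Let $\dot H^1$ and $\dot H_0^1$ be the completions of $C_0^\infty(\overline\Omega)$ and $C_0^\infty(\Omega)$ in the norm $\|\nabla u\|_2$. Since $d\ge2$, Hardy's inequality $\|u/|X|\|_2\le C\|\nabla u\|_2$ holds in $\dot H^1$. For $b\in C_0^\infty(\R^d)$ and $F\in L^2(\Omega)$, let $u=\cS(b,F)\in\dot H^1$ be the Lax--Milgram solution of one of the following problems, in which $J=A\nabla u+F$.
\begin{itemize}
\item \emph{Case R.} $u=b$ on $\partial\Omega$, and $\int_\Omega J\cdot\nabla\bar\varphi=0$ for all $\varphi\in\dot H^1_0$.
\item \emph{Case N.} $\int_\Omega J\cdot\nabla\bar\varphi=\int_{\R^d}b\,\bar\varphi$ for all $\varphi\in\dot H^1$.
\end{itemize}
Put $\partial b=\nabla_xb$ in Case R and $\partial b=b$ in Case N. The solution operators of $\cL^*$ and $\bL$ are denoted by $\cS^*$ and $\bS$. If $u=\cS(b,F)$ and $v=\cS^*(0,H)$, then
\begin{equation}\label{green}
\int_\Omega\nabla u\cdot\bar H=\int_\Omega F\cdot\nabla\bar v+\beta(b,v).
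\end{equation}
Here $\beta(b,v)=-\int b\,\bar v$ in Case N. In Case R, $\beta(b,v)=\int_\Omega\nabla\tilde b\cdot\overline{(A^*\nabla v+H)}$ for any extension $\tilde b\in C_0^\infty(\R^{d+1})$ of $b$.

\begin{definition}
{\rm In either case, we say that $\cL$ has property $(P)_p$, $(P)^\sharp_p$ or $(\Sigma)_p$ if, respectively,
\begin{align*}
\|\nabla\cS(b,F)\|_{p,\infty}&\le C\big\{\|\partial b\|_p+\|F\|_{p,2}\big\},\\
\|\nabla\cS(b,F)\|^\sharp_{p,\infty}&\le C\big\{\|\partial b\|^\sharp_p+\|F\|^\sharp_{p,2}\big\},\\
\|\nabla\cS(0,F)\|_{\Sigma_n,p}&\le C_n\|F\|_{\Sigma_n,p}\quad\text{for all $n$ and all $F$ supported in }\Sigma_n .
\end{align*}
Here $\|f\|^\sharp_p=\big(\sum_{\ell(Q)=1}\|f\|^p_{L^{\max(p,2)}(Q)}\big)^{1/p}$.}
\end{definition}

When $p=2$, property $(P)_2$ and the estimates $(R)_2$, $(N)_2$ extend by density to all energy solutions with $\partial b\in L^2$. By \eqref{green} and duality, $(P)_p$ implies
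\begin{equation}\label{dualP}
\|\ell\,\nabla\cS^*(0,H)\|_{q,2}\le C\|\ell H\|_{q,1},
\end{equation}
and $(P)_p^\sharp$ implies the same estimate in the large-scale norms. Likewise $(\Sigma)_p$ for $\cL$ implies $(\Sigma)_q$ for $\cL^*$.

\medskip
\noindent{\bf Two local facts.}
Let $\ell(Q)=1$. Suppose that $z$ vanishes on $3Q$ and $\dv(A\nabla z+F)=0$ in $T(3Q)$. Then for every $\gamma\ge0$,
\begin{equation}\label{RH}
\|\nabla z\|_{L^2(T(Q))}\le C_\gamma\Big\{\int_{T(3Q)}t^\gamma|\nabla z|\,dX+\|F\|_{L^2(T(3Q))}\Big\}.
\end{equation}
Indeed, the Caccioppoli and Sobolev inequalities give a weak reverse H\"older inequality for $\nabla z$. The exponent on its right side can be lowered to any $a>0$. One then takes $a<1/(1+\gamma)$ and applies H\"older's inequality. The interior analogue also holds.

Next let $N_\theta(G)(x)=\sup\{[G]_Q:x\in Q,\ \ell(Q)\le\theta\}$. If $z\in\dot H^1$ is a solution near $\partial\Omega$ and $N_\theta(\nabla z)$ is locally integrable, then its conormal derivative is a function, and
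\begin{equation}\label{conormal}
|\partial z/\partial\nu|\le CN_\theta(\nabla z).
\end{equation}
To see this, test the equation with $f(x)\phi(2^kt)$ and let $k\to\infty$.

\begin{lemma}\label{lem-layer}
Property $(\Sigma)_2$ always holds. For real equations, $(\Sigma)_p$ holds in Case R for every $p$.
\end{lemma}

\begin{proof}
The first claim is the energy estimate. For the second we may dilate so that $n=0$. Let $Q,Q'$ be unit cubes, let $F$ be supported in $T(Q')$, and write
$$
\|\nabla\cS(0,F)\|_{L^2(T(Q))}\le c(Q,Q')\|F\|_2 .
$$
We may always take $c(Q,Q')\le C$. Suppose that the cubes are far apart, and let $X_Q$ be the center of $T(Q)$. Represent the solution by the Green function $G$, and apply the boundary Caccioppoli and Carleson estimates in each variable. This gives
$$
c(Q,Q')\le CG(X_Q,X_{Q'})\le C\min\big\{\omega_{\cL}^{X_Q}(Q'),\ \omega_{\cL^*}^{X_{Q'}}(Q)\big\},
$$
where the last step is the comparison of $G$ with elliptic measure (\cite{CFMS}; see \cite{KKPT} for the non-symmetric case). The row and column sums of $c(Q,Q')$ are therefore bounded, and Schur's test applies.
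\end{proof}

\section{Lifting of solutions}

In this section and the next we assume only \eqref{ell} and \eqref{ap}. All averages and norms are the large-scale ones, and we omit the sign $\sharp$.

We use the coordinates $(x,s,t)$ in $\R^{d+2}_+$, where $s=y-t$. This shear fixes the boundary and changes our norms only by constants. It replaces $\partial_y$ by $\partial_s$ and $\partial_t$ by $\partial_t-\partial_s$. With $X=(x,t)$, and $e_s,e_t$ the coordinate vectors, \eqref{lift} becomes
\begin{equation}\label{flux}
\bA\nabla U=A^s\nabla_XU-\mu\,\partial_sU\,e_t+\mu\,(2\partial_sU-\partial_tU)\,e_s .
\end{equation}

For $k\ge20$ let $R_k=2^{k/2}$ and $\delta_k=\rho(R_k)+R_k^{-1}$. Since $\rho$ is nonincreasing, \eqref{ap} gives $\sum\delta_k^2<\infty$. Define
$$
\varep_Q=1\ \text{ if }\ell(Q)\le2^{21},\qquad \varep_Q=\delta_{k-1}\ \text{ if }\ell(Q)=2^k>2^{21}.
$$

\begin{lemma}\label{lem-lift}
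Let $u\in\dot H^1$ and $F\in L^2(\Omega)$, and suppose that $J=A\nabla u+F$ is divergence free in $\Omega$. There are a function $U$ and a field $\bJ=\bA\nabla U+\bF$ on $\R^{d+2}_+$ with the following properties. First, $U(x,s,t)=u(x,t)$ for $t<1$, and
\begin{equation}\label{same-flux}
\int_{\R^{d+2}_+}\bJ\cdot\nabla\bar\Psi=\int_\R\int_\Omega J\cdot\nabla_X\bar\Psi\,dX\,ds\qquad\text{for }\Psi\in C_0^\infty(\R^{d+2}).
\end{equation}
Second, for a.e.\ $s$, with averages taken in $X$,
\begin{align}
[U(\cdot,s)]&\le C[u]^*,\qquad[\nabla U(\cdot,s)]\le C[\nabla u]^*,\label{L1}\\
[\bF(\cdot,s)]&\le C\big\{\varep[\nabla u]^*+[F]^*\big\},\label{L2}\\
[\nabla u]&\le C\big\{[\nabla U(\cdot,s)]^*+\varep[\nabla u]^*+[F]^*\big\}.\label{L3}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1. Averages of translates.} By the definition of $\rho$, for $k\ge20$ and $j\in\mathbb Z$ there is $\tau_{kj}$ with
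$$
|\tau_{kj}-3jR_k|\le R_k,\qquad\|A^{\tau_{kj}}-A\|_\infty\le\delta_k .
$$
The gaps $h_{kj}=\tau_{k,j+1}-\tau_{kj}$ lie in $[R_k,5R_k]$. For $s\in[\tau_{kj},\tau_{k,j+1}]$, let $\nu_{k,s}$ be the probability measure with mass $(\tau_{k,j+1}-s)/h_{kj}$ at $s-\tau_{kj}$ and the remaining mass at $s-\tau_{k,j+1}$. Every $\sigma$ in its support satisfies
\begin{equation}\label{shift}
|\sigma|\le5R_k,\qquad\|A^\sigma-A^s\|_\infty\le\delta_k .
\end{equation}
Choose smooth functions $\phi_k(t)\ge0$, $k\ge20$, supported in $[2^{k-1},2^{k+1}]$, with $|\phi_k'|\le C2^{-k}$, such that $\phi_*=1-\sum\phi_k$ is nonnegative and vanishes for $t\ge2^{20}$. Define
\begin{align*}
\Pi_sG&=\phi_*G+\sum_k\phi_k(t)\int G(x,t+\sigma)\,d\nu_{k,s}(\sigma),\\
I_sG&=\sum_k\phi_k(t)\int\!\!\int_0^\sigma G(x,t+r)\,dr\,d\nu_{k,s}(\sigma).
\end{align*}
Define $B_s$ like $I_s$, with $\phi_k'$ in place of $\phi_k$. Then
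\begin{equation}\label{homotopy}
G+I_s\partial_tG=\Pi_sG,\qquad G+\partial_tI_sG=\Pi_sG+B_sG .
\end{equation}
The translations used at level $k$, here and below, are at most $20R_k\le2^{k-5}$. So \eqref{shift} gives
\begin{equation}\label{ops}
\begin{gathered}
[\Pi_sG]\le C[G]^*,\qquad[I_sG]\le C\ell^{1/2}[G]^*,\\
[B_sG]+[\Pi_s(AG)-A^s\Pi_sG]\le C\varep[G]^* .
\end{gathered}
\end{equation}

\emph{Step 2. The function.} Let $U(\cdot,s)=\Pi_su$. It depends continuously on $s$, and
\begin{equation}\label{gradU}
\nabla_XU=\Pi_s\nabla u+(B_s\partial_tu)\,e_t .
\end{equation}
Put $D_hu=h^{-1}\big(u(x,t+h)-u(x,t)\big)$. The operator $\partial_t-\partial_s$ annihilates $u(x,t+s-\tau)$, so it acts only on the $\phi_k$ and on the masses of $\nu_{k,s}$. Hence
\begin{equation}\label{normal}
(\partial_t-\partial_s)U=\phi_*\partial_tu+B_s\partial_tu+\sum_k\phi_k(t)\,(D_{h_{kj}}u)(x,t+s-\tau_{k,j+1}),
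\end{equation}
where $j=j(k,s)$ is as in Step 1. This proves \eqref{L1}. Since $U-u=I_s\partial_tu$ and $\ell^{-1/2}\le C\varep$, estimate \eqref{L3} follows from Caccioppoli's inequality for $u$, Poincar\'e's inequality for $U(\cdot,s)$, and \eqref{ops}. (It is trivial when $\varep_Q=1$.)

\emph{Step 3. The function $(\partial_t-\partial_s)U$ is almost independent of $s$.} Let
$$
g(x,t)=\phi_*\partial_tu+\sum_k\phi_k(t)D_{h_{k0}}u .
$$
We claim that
\begin{equation}\label{claim}
[(\partial_t-\partial_s)U-g]\le C\big\{\varep[\nabla u]^*+[F]^*\big\}.
\end{equation}
Fix $k$ and a box $W(Q)$ that meets the support of $\phi_k$. Let $\Theta$ be the right side of \eqref{claim} at $Q$. For $h=h_{kj}$ we have $\|A^h-A\|_\infty\le2\delta_k$, and $w=hD_hu$ satisfies
$$
\dv\big(A\nabla w+(A^h-A)\nabla u(\cdot,\cdot+h)+F(\cdot,\cdot+h)-F\big)=0 .
$$
The $L^2$ average of $w$ near $W(Q)$ is at most $CR_k[\nabla u]_Q^*$, and $R_k2^{-k}\le\delta_k$. By Caccioppoli's inequality, the $L^2$ average of $R_k\nabla D_hu$ on a fixed enlargement of $W(Q)$ is thus at most $C\Theta$. Therefore
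\begin{equation}\label{transl}
[D_hu(\cdot,\cdot+\sigma)-D_hu]_Q\le C\Theta\qquad\text{for }|\sigma|\le5R_k .
\end{equation}
Now let $h'=h_{k0}$ and $\Gamma_hG=h^{-1}\int_0^hG(x,t+r)\,dr$. Since $D_h=\Gamma_h\partial_t$, we have $\Gamma_{h'}D_hu=\Gamma_hD_{h'}u$. Hence
$$
D_hu-D_{h'}u=(D_hu-\Gamma_{h'}D_hu)+(\Gamma_hD_{h'}u-D_{h'}u),
$$
and $[D_hu-D_{h'}u]_Q\le C\Theta$ by \eqref{transl}. Together with \eqref{normal}, \eqref{transl} and \eqref{ops}, this proves \eqref{claim}.

\emph{Step 4. The flux.} Write $J=(J_\parallel,J_\perp)$ and set
$$
J^s=J+\big(\partial_tI_sJ_\parallel,\ -\dv_xI_sJ_\parallel\big).
$$
The field $J^s-J$ is divergence free and vanishes for $t<1$. Since $\dv_xJ_\parallel=-\partial_tJ_\perp$, \eqref{homotopy} shows that $J^s=\Pi_sJ+(B_sJ_\parallel,0)$. By \eqref{gradU} and \eqref{ops},
\begin{equation}\label{defect}
[J^s-A^s\nabla_XU]\le C\big\{\varep[\nabla u]^*+[F]^*\big\}.
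\end{equation}
Define
$$
\bJ=J^s+\mu\,(\partial_tU\,e_s-\partial_sU\,e_t)-2\mu\,g\,e_s .
$$
The last term integrates to zero against $\nabla\bar\Psi$, because $g$ does not depend on $s$. So does the middle term: split $U$ into $u$, which does not depend on $s$, and $U-u$, which vanishes near $t=0$. This gives \eqref{same-flux}. Finally, by \eqref{flux},
$$
\bF=(J^s-A^s\nabla_XU)+2\mu\big((\partial_t-\partial_s)U-g\big)e_s,
$$
and \eqref{L2} follows from \eqref{claim} and \eqref{defect}.
\end{proof}

The function $U$ does not decay in $s$, so we must cut it off. Fix $\zeta\in C_0^\infty(-2,2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-1,1]$. Put
$$
\zeta_M=\zeta(s/M)\,\zeta(|X|/M),\qquad b_M(x,s)=\zeta(s/M)\,b(x).
$$

\begin{lemma}\label{lem-cut}
Let $u=\cS(b,F)$, in either case, and let $U,\bF$ be as in Lemma \ref{lem-lift}. For large $M$,
$$
\zeta_MU=\bS\big(b_M,\ \zeta_M\bF+\bE_M\big),\qquad\text{where }\|\bE_M\|_2=o(M^{1/2}).
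$$
The flux $\bJ_M=\bA\nabla(\zeta_MU)+\zeta_M\bF+\bE_M$ satisfies
\begin{equation}\label{cut-flux}
\int\bJ_M\cdot\nabla\bar\Psi=\int_\R\int_\Omega J\cdot\nabla_X(\zeta_M\bar\Psi)\,dX\,ds\qquad\text{for }\Psi\in\dot H^1(\R^{d+2}_+).
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega_M=\min\{1,(1+|X|)/M\}$. Then $|\nabla\zeta_M|\le C\omega_M/(1+|X|)$, and $\nabla\zeta_M$ vanishes for $|s|\ge2M$. By Hardy's inequality in $X$ and the Riesz representation theorem, there is a field $\bG_M$ with
$$
\int\bG_M\cdot\nabla\bar\Psi=\int(\bJ\cdot\nabla\zeta_M)\bar\Psi\quad\text{for all }\Psi\in\dot H^1,\qquad
\|\bG_M\|_2\le C\|\omega_M\bJ\|_{L^2(|s|<2M)} .
$$
Set $\bE_M=\bG_M-\bA(U\nabla\zeta_M)$. Then $\bJ_M=\zeta_M\bJ+\bG_M$, and \eqref{cut-flux} follows from \eqref{same-flux}. This identifies $\zeta_MU$ as the stated solution. The quantity $1+|X|$ is essentially constant on each box. So \eqref{L1} and \eqref{L2} give
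$$
\|\bE_M\|_2^2\le CM\int_\Omega\omega_M^2\Big(|\nabla u|^2+|F|^2+\frac{|u|^2}{(1+|X|)^2}\Big)dX,
$$
which is $o(M)$ by dominated convergence.
\end{proof}

\section{Large-scale estimates}

The aim of this section is the following theorem. Its hypothesis $(\Sigma)_p$ is necessary, since it is a special case of the conclusion.

\begin{thm}\label{thm-large}
Assume \eqref{ell} and \eqref{ap}, and let $1<p<\infty$. In either case, if $\bL$ has property $(P)^\sharp_p$ and $\cL$ has property $(\Sigma)_p$, then $\cL$ has property $(P)_p^\sharp$.
\end{thm}

We first prove the estimate up to a term supported in a boundary layer.

\begin{lemma}\label{lem-absorb}
Suppose that $\bL$ has property $(P)^\sharp_p$. There is $n$ such that $u=\cS(b,F)$ and $v=\cS^*(0,H)$ satisfy
\begin{align}
\|\nabla u\|_{p,\infty}&\le C\big\{\|\partial b\|_p+\|F\|_{p,2}+\|\nabla u\|_{\Sigma_n,p}\big\},\label{A}\\
\|\ell\nabla v\|_{q,2}&\le C\big\{\|\ell H\|_{q,1}+\|\nabla v\|_{\Sigma_n,q}\big\}.\label{B}
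\end{align}
\end{lemma}

\begin{proof}
We prove both estimates at once. For \eqref{A} let $r=p$, $\|a\|_\cX=\|a\|_{p,2}$ and $\|a\|_\cY=\|a\|_{p,\infty}$. For \eqref{B} let $r=q$, $\|a\|_\cX=\|\ell a\|_{q,1}$ and $\|a\|_\cY=\|\ell a\|_{q,2}$, and replace $(A,u,b,F)$ by $(A^*,v,0,H)$. The lift of $A^*$ is $\bA^*$. By hypothesis and \eqref{dualP}, in both situations the gradient of the solution of the lifted problem is bounded in $\cY$ by the norm of the data and the $\cX$ norm of the source.

Let $\|a\|_\cE^2=\sum|W(Q)|a_Q^2$, so that $\|[G]\|_\cE=\|G\|_2$. We do not know in advance that $\|\nabla u\|_\cY$ is finite. We therefore fix $\lambda>0$ and work with
$$
\kappa=\inf\big\{\|a'\|_\cY+\lambda\|a''\|_\cE:\ [\nabla u]\le a'+a''\big\}\le\lambda\|\nabla u\|_2<\infty .
$$
Constants $C$ below are independent of $\lambda$, $n$ and $M$.

Let $\varep^{(n)}$ be the restriction of $\varep$ to the cubes with $\ell(Q)>2^{n-n_0}$, and let $\gamma_n$ be the $\ell^2$ norm of this tail of the sequence. Then $\gamma_n\to0$, and
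$$
\|\varep^{(n)}a\|_\cX\le\gamma_n\|a\|_\cY,\qquad\|\varep^{(n)}a\|_\cE\le\gamma_n\|a\|_\cE,\qquad\|a\|_\cY\le\|a\|_\cX .
$$
Given a splitting $[\nabla u]\le a'+a''$, we have $\varep[\nabla u]^*+[F]^*\le c'+c''$, where
$$
c'=[F]^*+C[\chi_{\Sigma_n}\nabla u]^*+\varep^{(n)}(a')^*,\qquad c''=\varep^{(n)}(a'')^* .
$$
Put $\Lambda=\|\partial b\|_p+\|F\|_\cX+C_n\|\nabla u\|_{\Sigma_n,r}$. Then
\begin{equation}\label{cc}
\|\partial b\|_p+\|c'\|_\cX+\lambda\|c''\|_\cE\le C\Lambda+C\gamma_n\big(\|a'\|_\cY+\lambda\|a''\|_\cE\big).
\end{equation}

Lift $u$ by Lemma \ref{lem-lift}. Write $\bF=\bF'+\bF''$, where $\bF'=\bF\,c'_Q/(c'_Q+c''_Q)$ for $X\in W(Q)$. By \eqref{L2}, $[\bF'(\cdot,s)]\le Cc'$ and $[\bF''(\cdot,s)]\le Cc''$. Lemma \ref{lem-cut} gives $\nabla(\zeta_MU)=\bG'+\bG''$, where
$$
\bG'=\nabla\bS(b_M,\zeta_M\bF'),\qquad\bG''=\nabla\bS(0,\zeta_M\bF''+\bE_M).
$$
The boxes that meet the support of $\zeta_M$ lie in $\{|s|\le CM\}$. The estimate for the lifted problem and the energy estimate thus give, as $M\to\infty$,
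$$
\|\bG'\|_\cY\le CM^{1/r}\big(\|\partial b\|_p+\|c'\|_\cX+o(1)\big),\qquad
\|\bG''\|_2\le CM^{1/2}\big(\|c''\|_\cE+o(1)\big).
$$

For $s_0\in\R$ let $g'_Q=[\bG']_{Q\times I}$ and $g''_Q=[\bG'']_{Q\times I}$, where $I$ is the dyadic interval of length $\ell(Q)$ containing $s_0$. Then
$$
\int\|g'\|_\cY^r\,ds_0=\|\bG'\|^r_\cY,\qquad\int\|g''\|_\cE^2\,ds_0=\|\bG''\|_2^2 .
$$
By Chebyshev's inequality we may choose $s_0\in(0,M/2)$ such that
$$
\|g'\|_\cY\le C\big(\|\partial b\|_p+\|c'\|_\cX\big)+o(1),\qquad\|g''\|_\cE\le C\|c''\|_\cE+o(1).
$$

Suppose that $W(Q)\subset\{|X|<c_0M\}$, where $c_0$ is a small constant. Average \eqref{L3} in $s$ over the smallest of the intervals $I$ that occur in $(g')_Q^*$. Since $\zeta_M=1$ on all the boxes involved,
$$
[\nabla u]_Q\le C(g'+g'')^*_Q+C(c'+c'')_Q .
$$
The part of $[\nabla u]$ on the remaining cubes is $o(1)$ in $\cE$. We have produced a new splitting of $[\nabla u]$. Let $M\to\infty$, use \eqref{cc}, and take the infimum over $a',a''$. The result is
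$$
\kappa\le C\Lambda+C\gamma_n\kappa .
$$
Fix $n$ with $C\gamma_n\le1/2$. Then $\kappa\le2C\Lambda$ for every $\lambda$. As $\lambda\to\infty$, the terms $a''$ in nearly optimal splittings tend to zero on each cube. Fatou's lemma gives $\|\nabla u\|_\cY\le2C\Lambda$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm-large}.}
In view of \eqref{A}, it is enough to bound $\|\nabla u\|_{\Sigma_n,p}$. We argue by duality. Let $H\in L^2$ be supported in $\Sigma_n$, with $\|H\|_{\Sigma_n,q}\le1$, and let $v=\cS^*(0,H)$. Property $(\Sigma)_q$ for $\cL^*$ and \eqref{B} give
\begin{equation}\label{Sv}
\|\ell\nabla v\|_{q,2}\le C .
\end{equation}
We claim that $|\beta(b,v)|\le C\|\partial b\|_p$.

Lift $v$ to $V$, with error field $\bH$. By \eqref{L2}, \eqref{Sv} and the square summability of $\varep$,
$$
\|\ell\,\zeta_M\bH\|_{q,1}\le CM^{1/q}.
$$
Let $Z=\bS(b_M,0)$. By hypothesis, $\|\nabla Z\|_{p,\infty}\le CM^{1/p}(\|\partial b\|_p+o(1))$. The energy estimate gives $\|\nabla Z\|_2\le C_bM^{1/2}$. Now apply \eqref{green} to $Z$ and $\zeta_MV=\bS^*(0,\zeta_M\bH+\bE_M)$. For large $M$,
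$$
\int\nabla Z\cdot\overline{(\zeta_M\bH+\bE_M)}=\beta(b_M,\zeta_MV)=M\|\zeta\|_2^2\,\beta(b,v).
$$
In Case N the second equality holds because $V=v$ on the boundary. In Case R it is \eqref{cut-flux} with $\Psi=\zeta(s/M)\tilde b$. By \eqref{holder}, the left side is at most $CM\|\partial b\|_p+o(M)$. This proves the claim.

Finally, \eqref{green}, \eqref{holder} and \eqref{Sv} yield
$$
\Big|\int\nabla u\cdot\bar H\Big|\le C\big\{\|\partial b\|_p+\|F\|_{p,2}\big\},
$$
which is the required bound. \qed

\section{Estimates for the model operators}

We now restore the sign $\sharp$. The results of this section will be applied to $\cL_0$ and, in $\R^{d+2}_+$, to $\bL$.

\begin{lemma}\label{lem-real}
If $(R)_p$ is solvable for a real equation, then $(P)_p$ holds in Case R.
\end{lemma}

\begin{proof}
Solvability of $(R)_p$ for $\cL$ implies that of $(D)_q$ for $\cL^*$; see \cite[Theorem 5.4]{KP93} and \cite[Theorem 1.5]{DFM}. Under the latter condition we have the following result of \cite{KP95} and \cite[Section 4]{DFM}, in the form stated in \cite[Section 2.1]{Fe}. Let $K\subset\Omega$ be compact, and let $N_{1,K}$ be the nontangential maximal function of $L^1$ averages over Whitney balls centered in $K$. For every $G\in L^1_{loc}$ there is a bounded, compactly supported $H$ such that
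$$
\|N_{1,K}(G)\|_p\le2\Big|\int G\cdot H\Big|,\qquad\|\ell\,\nabla\cS^*(0,H)\|_{q,2}\le C,
$$
with $C$ independent of $G$ and $K$.

Take $G=\nabla\cS(0,F)$. By \eqref{green} and \eqref{holder}, $\|N_{1,K}(G)\|_p\le C\|F\|_{p,2}$. Let $K$ increase to $\Omega$, and pass from $L^1$ to $L^2$ averages by the interior form of \eqref{RH}. This bounds $\nabla\cS(0,F)$, while $\nabla\cS(b,0)$ is bounded by hypothesis.
\end{proof}

The next lemma is implicit in \cite{AA}. We give a short proof based on \cite[Theorem 2.3]{AAM}, which contains the following statement. Let $A$ be independent of $t$, and let $z$ be a solution in $\{t<0\}$ such that $\nabla z(\cdot,t)$ is $C^1$ with values in $L^2$, has a limit at $t=0$, and tends to zero at $-\infty$. Then
\begin{equation}\label{AAM}
\|\nabla z(\cdot,0)\|_2^2+\|N(\nabla z)\|_2^2\le C\int_{t<0}|t|\,|\nabla\partial_tz|^2\,dX .
\end{equation}

\begin{lemma}\label{lem-tind}
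Let $A$ be independent of $t$. If $(R)_2$ is solvable, then $(P)_2$ holds in Case R. If $(N)_2$ is solvable, then $(P)_2$ holds in Case N.
\end{lemma}

\begin{proof}
We may assume that $F$ has compact support in $\Omega$. Let $F_k$ be its restriction to $\{2^{k-1}<t<2^k\}$, and put $a_k=2^{-k/2}\|F_k\|_2$. Then $\sum a_k^2\approx\|F\|^2_{2,2}$. Let $z_k$ be the energy solution of $\dv(A\nabla z_k+F_k)=0$ in $\R^{d+1}$, and let $z=\sum z_k$. We have $\|\nabla z_k\|_2^2\le C2^ka_k^2$.

Away from the support of $F_k$, the function $\partial_tz_k$ is a solution. Caccioppoli's inequality on slabs gives
$$
\int_{-2^j<t<-2^{j-1}}|t|\,|\nabla\partial_tz_k|^2\,dX\le C2^{-|j-k|}a_k^2
$$
and
$$
\int_{2^{j-1}<t<2^j}|\nabla z_k(x,t)-(\nabla z_k)(x,-t)|^2\,\frac{dX}{t}\le C2^{-|j-k|}a_k^2 .
$$
In the second estimate we used the energy bound for $j\ge k-2$. For $j<k-2$ we wrote the difference as the integral of $\partial_t\nabla z_k$ over $(-t,t)$.

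Sum these estimates by Schur's test. The first shows that both terms on the left of \eqref{AAM} are at most $C\|F\|^2_{2,2}$. The second shows that $\nabla z$ in $\Omega$ differs from its reflection by a field of norm at most $C\|F\|_{2,2}$ in $\|\cdot\|_{2,2}$. Hence
$$
\|\nabla z(\cdot,0)\|_2+\|\nabla z\|_{2,\infty}\le C\|F\|_{2,2}.
$$
It remains to apply the hypothesis to $\cS(b,F)-z$, which solves the homogeneous equation in $\Omega$.
\end{proof}

\begin{lemma}\label{lem-sharp}
Property $(P)_p$ implies $(P)_p^\sharp$ if $p=2$, in either case, and for every $p$ for real equations in Case R.
\end{lemma}

\begin{proof}
Let $F_0=\chi_{\Sigma_0}F$ and $F_1=F-F_0$. Write $\cS(b,F)=u_0+u_1$, where $u_0=\cS(0,F_0)$ and $u_1=\cS(b,F_1)$. Property $(P)_p$ bounds $\|\nabla u_1\|_{p,\infty}$ by $C\{\|\partial b\|_p^\sharp+\|F\|^\sharp_{p,2}\}$. If $p=2$, the lemma follows from the energy estimate for $u_0$ and the inequalities
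$$
\|G\|_{L^2(\Sigma_0)}\le C\|G\|_{2,\infty},\qquad\|G\|^\sharp_{2,\infty}\le C\|G\|_2 .
$$

Consider a real equation. We bound $\|\nabla u_1\|_{\Sigma_0,p}$ by applying \eqref{RH}, with $\gamma=0$, to $u_1(x,t)-b(x)$. Lemma \ref{lem-layer} bounds $\|\nabla u_0\|_{\Sigma_0,p}$. Finally, let $H$ be supported in $\{t>1\}$ and let $v=\cS^*(0,H)$. By \eqref{dualP} and \eqref{RH} with $\gamma=1$, we have $\|\nabla v\|_{\Sigma_0,q}\le C\|\ell H\|_{q,1}$. Thus
$$
\Big|\int\nabla u_0\cdot\bar H\Big|=\Big|\int F_0\cdot\nabla\bar v\Big|\le C\|F_0\|_{\Sigma_0,p}\|\ell H\|_{q,1},
$$
and duality bounds $\|\chi_{\{t>1\}}\nabla u_0\|_{p,\infty}$.
\end{proof}

\section{Localization and the Dirichlet problem}

In this section $\cL$ is any operator that satisfies \eqref{ell} and has property $(P)_p$ in Case R. We assume that $p=2$ or that $\cL$ is a real equation.

\begin{lemma}\label{lem-loc}
Let $Q$ be dyadic, and let $z\in H^1(T(3Q))$ be a solution that vanishes on $3Q$. Then
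$$
\|\chi_{T(Q)}\nabla z\|_{p,\infty}\le C|Q|^{1/p}\Big(\frac1{|T(Q)|}\int_{T(3Q)}|\nabla z|^2\Big)^{1/2}.
$$
\end{lemma}

\begin{proof}
Normalize so that $Q$ is the unit cube and $\|\nabla z\|_{L^2(T(3Q))}=1$. Let $\varphi$ be a cutoff that equals $1$ on $T(Q)$ and is supported in $2Q\times[0,2)$. Put $h=A\nabla z\cdot\nabla\varphi$. Let $w$ be the finite energy harmonic function in $\{t>2\}$ with Neumann data $\int_0^2h\,dt$. Integration by parts shows that $\varphi z=\cS(0,F)$, where
$$
F=-A(z\nabla\varphi)-e_t\int_0^th\,dr\quad\text{for }t<2,\qquad F=\nabla w\quad\text{for }t>2 .
$$
It suffices to show that $\|F\|_{p,2}\le C$.

We have $\|\nabla w\|_2\le C$, and $|\nabla w|\le C|X|^{-d}$ for large $|X|$. Since $p>1$, the part of $F$ in $\{t>2\}$ is acceptable. The other part has bounded support. Since $z(x,t)=\int_0^t\partial_rz\,dr$, the Cauchy--Schwarz inequality gives $\|F(\cdot,t)\|_2^2\le Ct$. This settles the case $p=2$. For a real equation, the boundary H\"older estimate and Caccioppoli's inequality give $[F]_{Q'}\le C\ell(Q')^\alpha$ for some $\alpha>0$, which settles every $p$.
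\end{proof}

\begin{thm}\label{thm-dir}
Let $f\in C_0^\infty(\R^d)$ and $v=\cS^*(f,0)$. Then
$$
\|v\|_{q,\infty}+\|\ell\nabla v\|_{q,2}\le C\|f\|_q .
$$
In particular, $(D)_q$ is solvable for $\cL^*$.
\end{thm}

\begin{proof}
Let $F$ have compact support in $\Omega$, and let $z=\cS(0,F)$. By \eqref{green}, \eqref{conormal} and $(P)_p$,
$$
\Big|\int\nabla v\cdot\bar F\Big|\le\|f\|_q\|\partial z/\partial\nu\|_p\le C\|f\|_q\|F\|_{p,2}.
$$
Hence the square function $\mathrm{Sq}(v)=\big(\sum_Q\ell(Q)^2[\nabla v]_Q^2\chi_Q\big)^{1/2}$ satisfies $\|\mathrm{Sq}(v)\|_q\le C\|f\|_q$.

Next we improve the exponent in Lemma \ref{lem-loc}, as in \cite[Remark 8.4]{KS}. Let $z$ be a solution in $T(C_0Q)$ that vanishes on $C_0Q$, where $C_0$ is a large constant. Put $\mathcal N=N_{\ell(Q)}(\nabla z)$. For dyadic $Q'\subset3Q$ with $\ell(Q')\le\ell(Q)/16$, Lemma \ref{lem-loc} and \eqref{RH} give
$$
\Big(\frac1{|Q'|}\int_{Q'}\mathcal N^p\Big)^{1/p}\le\frac C{|T(Q')|}\int_{T(9Q')}|\nabla z|+\inf_{Q'}\mathcal N\le\frac C{|Q'|}\int_{9Q'}\mathcal N .
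$$
By Gehring's lemma and \eqref{conormal}, there is $p_1>p$ such that
\begin{equation}\label{gehring}
\Big(\frac1{|Q|}\int_Q|\partial z/\partial\nu|^{p_1}\Big)^{1/p_1}\le C\Big(\frac1{|T(Q)|}\int_{T(C_0Q)}|\nabla z|^2\Big)^{1/2}.
\end{equation}
Put $q_1=p_1'<q$.

Now fix a dyadic cube $Q$, and dilate so that $\ell(Q)=1$. Let $\varphi\in C_0^\infty(5Q)$ satisfy $0\le\varphi\le1$ and $\varphi=1$ on $3Q$. Write $v=v_1+v_2$, where $v_1=\cS^*(\varphi f,0)$.

Let $\ell(Q')\le8$ and $h\in L^2(W(Q'))$, and let $z\in\dot H^1_0$ solve $\cL z=h$. Then $\|\nabla z\|_2\le C\|h\|_2$. Cover $5Q$ by cubes whose side is a small multiple of $\ell(Q')$, and apply \eqref{gehring} to each of them. For some fixed $\gamma_0$ we obtain
$$
\Big|\int v_1\bar h\Big|=\Big|\int\varphi f\,\overline{\partial z/\partial\nu}\Big|\le C\ell(Q')^{-\gamma_0}\|f\|_{L^{q_1}(5Q)}\|h\|_2 .
$$
This bounds $v_1$ in $L^2(W(Q'))$. With Caccioppoli's inequality it gives, for a sufficiently large $\gamma\ge1$,
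$$
[v_1]_Q+\int_{T(3Q)}t^\gamma|\nabla v_1|\le C\|f\|_{L^{q_1}(5Q)} .
$$
Since $v_2$ vanishes on $3Q$, Poincar\'e's inequality and \eqref{RH} give
$$
[v_2]_Q\le C\int_{T(3Q)}t^\gamma|\nabla v_2|\le C\int_{3Q}\mathrm{Sq}(v)+C\|f\|_{L^{q_1}(5Q)} .
$$
Undo the dilation, and let $\mathcal M$ be the Hardy--Littlewood maximal operator. We have shown that
$$
\sup_{Q\ni x}[v]_Q\le C\mathcal M(\mathrm{Sq}(v))(x)+C\mathcal M(|f|^{q_1})(x)^{1/q_1}.
$$
Taking $L^q$ norms finishes the proof.
\end{proof}

\section{Proof of Theorems \ref{thm-real}, \ref{thm-sys} and \ref{thm-transfer}}

\noindent{\bf Proof of Theorem \ref{thm-transfer}.}
Put $A_0(x)=A(x,0)$. By Lemmas \ref{lem-real} and \ref{lem-tind}, $\cL_0$ has property $(P)_p$ in Case R, and in both cases in part (b), where $p=2$. Dilating $A$ preserves \eqref{ap} and the hypotheses on $\cL_0$ and $\bL$, with the same solvability constants. By \eqref{dini} we may therefore assume that
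$$
\sigma_0=\Big(\sum_{k\le0}\eta(2^k)^2\Big)^{1/2}
$$
is as small as we please.

Let $A_1=A$ for $t<1$ and $A_1=A_0$ for $t\ge1$. Then $\|A_1-A_0\|_\infty\le\sigma_0$, and
$$
\|(A_1-A_0)G\|_{p,2}\le\sigma_0\|G\|_{p,\infty}.
$$
With the obvious notation, $w=\cS_1(b,F)$ is the fixed point of the map $w\mapsto\cS_0(b,F+(A_1-A_0)\nabla w)$. For small $\sigma_0$ this map is a contraction, both in the energy norm and in $\|\nabla w\|_{p,\infty}$. Hence $\cL_1=-\dv(A_1\nabla)$ has property $(P)_p$ in the same cases as $\cL_0$.

By Section 5, $\bL$ has property $(P)_p^\sharp$, in Case R for part (a) and in Case N for part (b). By Lemma \ref{lem-layer} and Theorem \ref{thm-large}, so does $\cL$. It remains to join the two ranges of scales. Fix a smooth function $\phi(t)$ with $\phi=1$ for $t\le1/2$ and $\phi=0$ for $t\ge3/4$.

\smallskip
(a) By Theorem \ref{thm-dir}, it suffices to prove $(P)_p$ for $\cL$. Let $u=\cS(b,F)$ and $\Lambda=\|\nabla b\|_p+\|F\|_{p,2}$. The function $w=\cS_1(b,\chi_{\Sigma_0}F)$ satisfies $\|\nabla w\|_{p,\infty}\le C\Lambda$. Let $b_1$ be a mollification of $b$ at unit scale, regarded also as a $t$-independent function. Then $\|\nabla b_1\|_p^\sharp\le C\Lambda$. Set
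$$
u_1=u-\phi\,(w-b_1),\qquad h=\phi'\,(A\nabla w+F)\cdot e_t .
$$
Integration by parts shows that $u_1=\cS(b_1,F')$, where
$$
F'=(1-\phi)F-\phi A\nabla b_1+\phi'A\big((w-b_1)e_t\big)-e_t\int_t^\infty h\,dr .
$$
For unit cubes $Q$, Poincar\'e's inequality gives
$$
[w-b_1]_Q\le C[\nabla w]_Q+C\int_{T(Q)}|\nabla w|+C\int_{3Q}|\nabla b|\le C\int_QN_1(\nabla w)+C\int_{3Q}|\nabla b| .
$$
Hence $\|F'\|^\sharp_{p,2}\le C\Lambda$, and $(P)_p^\sharp$ yields $\|\nabla u_1\|^\sharp_{p,\infty}\le C\Lambda$. This bounds $\|\chi_{\{t>1/8\}}\nabla u\|_{p,\infty}$.

In $\{t<1/2\}$ the function $z=u-w=u_1-b_1$ solves $\cL_1z=0$, and it vanishes on the boundary. Apply Lemma \ref{lem-loc} for $\cL_1$ to the cubes of side $1/8$, and sum the $p$-th powers. We obtain
$$
\|\chi_{\{t<1/8\}}\nabla z\|_{p,\infty}\le C\|\nabla u_1-\nabla b_1\|_{\Sigma_0,p}\le C\Lambda .
$$
Therefore $\|\nabla u\|_{p,\infty}\le C\Lambda$.

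\smallskip
(b) Let $u=\cS(b,0)$ in Case N. We know that $\|\nabla u\|^\sharp_{2,\infty}\le C\|b\|_2$, and in particular that $\|\nabla u\|_{L^2(\Sigma_0)}\le C\|b\|_2$. Let $w$ be the energy solution of $\cL_1w=0$ with the same trace as $u$.

This trace is the sum of $f=\int_0^1u(\cdot,t)\,dt$ and the trace of $\phi\,(u-f)$. Moreover,
$$
\|\nabla_xf\|_{L^2(\R^d)}+\|\nabla(\phi\,(u-f))\|_{L^2(\Omega)}\le C\|\nabla u\|_{L^2(\Sigma_0)} .
$$
Use $(R)_2$ for $\cL_1$ on the first summand and the energy estimate on the second. This gives $\|\nabla w\|_{L^2(\Sigma_0)}\le C\|b\|_2$. Lemma \ref{lem-loc}, applied to $u-w$, now shows that
$$
\|\chi_{\{t<1/8\}}\nabla(u-w)\|_{2,\infty}\le C\|b\|_2 .
$$
By \eqref{conormal}, the Neumann data of $w$ have $L^2$ norm at most $C\|b\|_2$. Since $(N)_2$ is solvable for $\cL_1$, we get $\|\nabla w\|_{2,\infty}\le C\|b\|_2$. Combining these estimates gives $\|\nabla u\|_{2,\infty}\le C\|b\|_2$. \qed

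\medskip
\noindent{\bf Proof of Theorems \ref{thm-real} and \ref{thm-sys}.}
The map $\Phi(x,t)=(x,t-\psi(x))$ takes $D$ onto $\Omega$. It replaces $A$ by $\Phi'A(x,t+\psi(x))(\Phi')^T$, where the real matrix $\Phi'$ is independent of $t$. This changes $\mu$, $\eta$, $\rho$ and $\|A-A^*\|_\infty$ by factors that depend only on $\|\nabla\psi\|_\infty$. So we may assume that $D=\Omega$. The matrices $A_0$ and $\bA$ are independent of $t$ and satisfy \eqref{ell} with $\mu/3$ in place of $\mu$.

By \cite{HKMP1,HKMP2}, every real $t$-independent equation has $(R)_p$ solvable for $1<p<p_0$, where $p_0>1$ and the constants depend only on the dimension, the ellipticity and $p$. Take the smaller of the exponents $p_0$ for $\R^{d+1}_+$ and $\R^{d+2}_+$. Theorem \ref{thm-real} follows from Theorem \ref{thm-transfer}(a), applied to $A$ and to $A^*$.

By \cite[Theorem 2.2 and Section 5]{AAM}, $(R)_2$ and $(N)_2$ are well posed for $t$-independent matrices close to a Hermitian one, and the solutions agree with the energy solutions. The permitted distance depends only on the dimension, $m$ and the ellipticity. This is because the same is true of the Rellich constant and of the Lipschitz bound for the Hardy projections in \cite[Theorem 2.3]{AAM}. If $\|A-A^*\|_\infty\le\delta$, then $A_0$ and $\bA$ lie within $\delta$ of their Hermitian parts. Theorem \ref{thm-sys} follows from both parts of Theorem \ref{thm-transfer}, applied to $A$ and to $A^*$. \qed

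\begin{remark}
{\rm Condition \eqref{dini} was used only to construct $\cL_1$. Without it, Theorem \ref{thm-large} still gives $(P)^\sharp_p$ in Case R for real equations and $1<p<p_0$. It also gives $(P)_2^\sharp$, in both cases, for systems with $\|A-A^*\|_\infty\le\delta$. These large-scale estimates therefore hold for all such bounded measurable coefficients that are periodic in $t$.}
\end{remark}

\end{document}
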